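\documentclass[prd,preprint,nofootinbib,secnumarabic,amssymb,amsmath,nobibnotes,aps,11pt]{revtex4}
\usepackage{bm}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\zb}{\bar z}
\newcommand{\Wb}{\overline W}
\begin{document}

\title{Internal bremsstrahlung for dark matter of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tree-level annihilation of self-conjugate dark matter of any spin $j\geq1$ to a light fermion pair, with and without a photon. For half-integer $j$ and scalar mediators, we find that the $s$-wave two-body process is chirality suppressed in every spin state, so internal bremsstrahlung can dominate with no polarization. For integer $j$, a positive sum rule shows that this cannot happen for any choice of mediators, provided the amplitude obeys a growth bound. We obtain the bremsstrahlung amplitude of the lowest-dimension couplings for all spins and mediator masses. The photon spectrum shared by spins 0, 1/2 and 1 is not reproduced for any $j\geq3/2$. In particular, for half-integer $j\geq3/2$ the spectrum ends in a step, and the ratio of the three-body rate to the $p$-wave rate tends to a nonzero constant as the mediator becomes heavy.
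\end{abstract}
\maketitle

\section{Introduction}

The $s$-wave annihilation of Majorana or real scalar dark matter (DM) to a light Standard Model fermion pair $\bar ff$ is chirality suppressed~\cite{Goldberg,Barger09,KM}. Internal bremsstrahlung (IB) removes the suppression and produces a hard photon~\cite{Bergstrom,Flores,Bringmann}. The photon spectrum has the same shape for spin-0 and spin-1/2 DM, and depends only on the ratio $r$ of the mediator mass to the DM mass~\cite{Barger12,Giacchino}.

Bambhaniya, Kumar, Marfatia, Nayak and Tomar~\cite{BKMNT} extended this picture to spin 1. They argued that IB can dominate only for polarized DM, because no symmetry forbids the operators through which the $J=2$ state annihilates to $\bar ff$; see also Ref.~\cite{Abazajian}. For the $J=0$ state, which may be selected by bound state formation, they recovered the universal spectrum, with an amplitude that falls as $r^{-2}$ rather than $r^{-4}$.

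Effective theories of DM with higher spin have since been developed~\cite{Criado,Falkowski}. For spin 3/2, Dirac DM with a scalar $t$-channel mediator was found to have unsuppressed $s$-wave annihilation~\cite{Khojali}, and the electromagnetic multipoles of Majorana DM have been studied~\cite{Ibarra}. To our knowledge, IB has not been computed beyond spin 1. Since $s$-wave states with $J\geq2$ exist for every spin $j\geq1$, one might expect polarization to be needed in all of these cases.

In this Letter, we show that the answer depends on the statistics of the DM particle. For half-integer $j$, scalar exchange gives no $s$-wave two-body amplitude for any $J$. IB is then the leading $s$-wave process for unpolarized DM, and it retains the $r^{-2}$ scaling found in Ref.~\cite{BKMNT}. For integer $j$, we derive a lower bound on the two-body cross section. This excludes cancellations among mediators, a possibility that the operator argument leaves open already at $j=1$. We also show that, for the lowest-dimension couplings, spin 1 is the highest spin with the universal spectrum.

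Section 2 treats two-body annihilation. In Section 3, we derive the IB amplitudes, compare their spectra with the known ones, and work out spin 3/2 in full. Section 4 contains our conclusions.

\section{Chirality suppression for arbitrary spin}

Let $X$ be a neutral self-conjugate particle of mass $m$ and spin $j$. We take $f$ to be massless and left-handed, with charge $Q$, and omit color factors. A mediator $\Psi$ has mass $M=rm$ with $r>1$. Two identical particles in an $s$-wave have even $J\leq2j$. If $f$ moves along the 3-axis, the $\bar ff$ state has $J_3=-1$, so it cannot be reached from $J=0$. The question is whether it is reached from $J\geq2$.

For explicit calculations we use the lowest-dimension couplings to a scalar or Dirac mediator,
\begin{align}
{\cal L}&=\frac{\lambda}{m^n}\,\Psi^\dagger\,\bar X^{\mu_1\ldots\mu_n}\,iD_{\mu_1}\cdots iD_{\mu_n}P_Lf+{\rm h.c.}\,, & j&=n+\tfrac12\,,\label{LF}\\
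{\cal L}&=\frac{\lambda}{m^n}\,X^{\mu\mu_1\ldots\mu_n}\,\bar\Psi\gamma_\mu\, iD_{\mu_1}\cdots iD_{\mu_n}P_Lf+{\rm h.c.}\,, & j&=n+1\,.\label{LB}
\end{align}
The mediator is minimally coupled to the photon, and $\lambda$ can be chosen real. For $n=0$ these are the usual Majorana model and the model of Ref.~\cite{BKMNT}. For $n\geq1$ they are effective interactions, and $\lambda$ includes a factor $(m/\Lambda)^n$, where $\Lambda$ is the cutoff. The field $X$ appears only on external lines, with the standard symmetric, transverse and traceless (or $\gamma$-traceless) wavefunctions.

\subsection{Half-integer spin}

If all mediators are scalars, the two-body amplitude vanishes at threshold for every initial state. This holds for any number of mediators, and for vertices with any number of derivatives.

To see this, note that at threshold all three-momenta lie along the 3-axis. The spin component $J_3$ is therefore conserved at each vertex separately, and a scalar carries none of it. The left-handed fermion moving along the axis has $J_3=-1/2$, as does the right-handed antifermion moving against it. Both $X$ particles must then be at rest with $J_3=-1/2$, which the Pauli principle forbids. This extends the $j=1/2$ result of Ref.~\cite{Goldberg}, even though for $j\geq3/2$ the process is allowed by conservation of total angular momentum.

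We will need the $p$-wave cross section that follows from Eq.~(\ref{LF}). In the rest frame of an $X$ particle, its vertex selects one spin state along the direction of the massless particle. If the latter has energy $m{\cal E}$, the squared vertex is $2C_n\lambda^2m^2{\cal E}^{2j}$. Here $C_n=2^n/\binom{2n+1}{n}$ is the squared norm of the spin-$j$ part of the product of a unit spinor and $n$ unit vectors along its spin axis. The two diagrams thus have magnitudes
\begin{equation}
A_{t,u}=\frac{2C_n\lambda^2\,{\cal E}_{t,u}^{2j}}{r^2-1+2{\cal E}_{t,u}}\,,\qquad {\cal E}_{t,u}=1\mp\frac v2\cos\theta+O(v^2)\,,
\end{equation}
where $v$ is the relative velocity and $\theta$ is the scattering angle.

For each $X$, the axes selected by the two diagrams differ by the aberration angle $\vartheta\simeq v\sin\theta$. The overlap of the selected states is real because the process is planar, and its sign is fixed by the cancellation at threshold. Hence
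\begin{equation}
\sum_{spins}|\M|^2=A_t^2+A_u^2-2A_tA_u\,\big[d^{\,j}_{1/2,1/2}(\vartheta)\big]^2\,.
\end{equation}
Using $[d^{\,j}_{1/2,1/2}]^2\simeq1-\frac12\vartheta^2[j(j+1)-\frac14]$, averaging over $\theta$, and dividing by $32\pi m^2(2j+1)^2$, we find to order $v^2$,
\begin{equation}
(\sigma v)_{\bar ff}=\frac{C_n^2\lambda^4v^2}{12\pi m^2(2j+1)^2(1+r^2)^2}\left[2\Big(j-\frac1{1+r^2}\Big)^2+j(j+1)-\frac14\right].\label{pwave}
\end{equation}
For $j=1/2$ this is the familiar $\lambda^4v^2(1+r^4)/[48\pi m^2(1+r^2)^4]$~\cite{Garny}.

\subsection{Integer spin}

For integer $j\geq1$ the conclusion is the opposite. Consider any tree-level theory with local Hermitian interactions and finitely many particles of positive norm, with no $s$-channel resonance exactly at threshold. The mediators may have arbitrary spins $j_\Psi$ and arbitrary couplings. We make one further assumption: at fixed center-of-mass energy, the two amplitudes with total DM spin $\pm2j$ along the collision axis grow more slowly than $|t|^{2j}$ as $t\to\infty$.

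For $j=1$ this is the growth bound used in positivity studies~\cite{Bertucci}, and for larger $j$ it is weaker. It is satisfied by Eq.~(\ref{LB}), and is unaffected by $s$-channel particles of spin below $2j$. Some such assumption is necessary, since a contact term could otherwise be tuned to cancel the threshold amplitude.

We will show that the unpolarized cross section at $v=0$ obeys
\begin{equation}
(\sigma v)_{\bar ff}\geq\frac{32\pi\,16^j}{(2j+1)^2\binom{4j}{2j+1}m^4}
\left[\sum_\Psi\frac{(2j_\Psi+1)\,r^3\,\Gamma_\Psi}{(r^2+1)(r^2-1)^{2j+1}}\Big(\frac{r-1}{r+1}\Big)^{2j_\Psi}\right]^2,\label{bound}
\end{equation}
where $\Gamma_\Psi=\Gamma(\Psi\to Xf)$, and $r$ is evaluated for each mediator. So a single mediator that can decay to $Xf$ rules out chirality suppression. The derivation combines a complex momentum shift of the kind introduced in Ref.~\cite{BCFW} with positivity away from the forward direction, which was developed for spinning particles in Refs.~\cite{Mahoux,deRham}.

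We first write the threshold amplitude as a sum over poles. Let the initial momenta be $p_{1,2}=(E,\pm\bm q)$ and the final momenta be $k_{1,2}=(E,\pm\bm k)$. Give both $X$ particles the polarization $e^{\mu_1}\cdots e^{\mu_j}$, where $e=(0,\bm e)$ and $\bm e\cdot\bm e=\bm e\cdot\bm q=0$. Then $\bm q\times\bm e=i\rho\,\bm e$ with $\rho^2=\bm q^2$. For real $\bm q$, the two signs of $\rho$ give the two amplitudes in our assumption.

The two-component spinors $\xi_1^\dagger$ and $\xi_2$ of $f$ and $\bar f$ enter through $\bm w=\xi_1^\dagger\bm\sigma\xi_2$, which obeys $\bm k\cdot\bm w=0$ and $\bm k\times\bm w\propto E\bm w$. All triple products therefore reduce to scalar products, and
\begin{equation}
(\bm e\cdot\bm k)(\bm q\cdot\bm w)=(\bm e\cdot\bm w)(\bm q\cdot\bm k)+(\bm e\times\bm q)\cdot(\bm k\times\bm w)
\end{equation}
is a multiple of $\bm e\cdot\bm w$. Since the amplitude is linear in $\bm w$ and of degree $2j$ in $\bm e$, it has the form
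\begin{equation}
\M=(\bm e\cdot\bm k)^{2j-1}(\bm e\cdot\bm w)\,\big[G_1(E,t)+\rho\,G_2(E,t)\big]\,,
\end{equation}
where $G_{1,2}$ are polynomials divided by propagator denominators. For $E>m$ the prefactor is proportional to $\sin^{2j-1}\theta\,(1\pm\cos\theta)$, which grows as $|t|^{2j}$. Our assumption thus implies $G_1\to0$ at large $t$. The coefficients of the high powers of $t$ in the numerator of $G_1$ are polynomials in $E$ that vanish for $E>m$, so they vanish at $E=m$ too.

Now set $E=m$, $\bm k=(0,0,m)$, $\bm e=(i,0,1)/\sqrt2$ and $\bm q=\zeta(i,0,1)$. All particles are on shell for any $\zeta$, with $\rho=0$ and $t,u=-m^2\pm2m\zeta$. The amplitude is rational in $\zeta$, has simple poles, vanishes at infinity, and is even by Bose symmetry. Therefore
\begin{equation}
\M(\zeta)=\sum_\Psi R_\Psi\left[\frac1{M^2-t}+\frac1{M^2-u}\right],\qquad
\M(0)=\sum_\Psi\frac{2R_\Psi}{M^2+m^2}\,.\label{sumrule}
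\end{equation}

Next, we show that the residues have a common phase. The $t$-channel pole is at the real value $\zeta=(M^2+m^2)/2m$. Apply the complex Lorentz transformation $(p^0,p^1)\to(-ip^1,-ip^0)$, which is a boost of imaginary rapidity. It gives
\begin{equation}
p_1=-p_2^*=(\zeta,-im,0,\zeta)\,,\quad -k_1=k_2^*=(0,im,0,-m)\,,\quad e=e^*=\tfrac1{\sqrt2}(1,0,0,1)\,.
\end{equation}
The exchanged momentum $p_1-k_1=(\zeta,0,0,\zeta-m)$ is now real and has positive energy. The spinors $\xi_1^\dagger$ and $\xi_2^\dagger$ solve the same Weyl equation. They have equal norms, because the imaginary boost acts unitarily on spinors, so they differ by a phase that is independent of $\zeta$.

The residue is a product of two three-point amplitudes, summed over the spin states of the mediator. The arguments of one are the complex conjugates of the arguments of the other. By Hermiticity, and up to a phase common to all mediators,
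\begin{equation}
R_\Psi=\|{\cal V}_\Psi\|^2\,,
\end{equation}
where ${\cal V}_\Psi$ is the first three-point amplitude, regarded as a vector in the spin space of the mediator.

Finally, we bound this norm. A real boost of rapidity $\ln r$ along the 3-axis brings the mediator to rest, and takes $-k_1$ to
\begin{equation}
K(1,\,i\sinh\chi,\,0,\,-\cosh\chi)\,,\qquad K=\frac{M^2-m^2}{2M}\,,\qquad \exp\chi=\frac{r+1}{r-1}\,.
\end{equation}
This is the physical two-body configuration, rotated about the 2-axis through an imaginary angle. The two components of $\xi_1^\dagger$ have modulus $\sqrt m$ after the first boost, and are multiplied by $r^{\pm1/2}$ by the second. Its squared norm is then $m(r+1/r)=2K\cosh\chi$, which is that of a conventionally normalized spinor after the same rotation. It follows that
\begin{equation}
{\cal V}_\Psi=\exp(\pm\chi J_2)\sum_h c_h\,g_h\,|h\rangle\,.
\end{equation}
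Here $g_h$ is the physical amplitude for $X$ to have helicity $h$, the $|h\rangle$ are the corresponding orthonormal spin states of the mediator, and the $c_h$ are the helicity components of the polarization of $X$.

The longitudinal component of $e$ has modulus $m|e\cdot k_1|/|p_1\cdot k_1|=\sqrt2/(r^2-1)$. As $e$ is null and has no component along the 2-axis, it is $2/(r^2-1)$ times a unit circular polarization about that axis. Thus $|c_h|^2=\binom{2j}{j+h}(r^2-1)^{-2j}$. The smallest eigenvalue of $\exp(\pm\chi J_2)$ is $\exp(-j_\Psi\chi)$, so
\begin{equation}
R_\Psi\geq\Big(\frac{r-1}{r+1}\Big)^{2j_\Psi}\frac{\sum_h|g_h|^2}{(r^2-1)^{2j}}\,,\qquad
\sum_h|g_h|^2=\frac{16\pi(2j_\Psi+1)\,r^3m\,\Gamma_\Psi}{r^2-1}\,.\label{Rbound}
\end{equation}
At $\zeta=0$ the initial state has $J=2j$, with maximal projection along the 2-axis. Its probability to have $J_3=-1$ is $\binom{4j}{2j+1}/16^j$. Keeping only this multiplet in the spin sum, we have
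\begin{equation}
(\sigma v)_{\bar ff}\geq\frac{16^j\,|\M(0)|^2}{32\pi m^2(2j+1)^2\binom{4j}{2j+1}}\,.\label{top}
\end{equation}
Equations~(\ref{sumrule}), (\ref{Rbound}) and (\ref{top}) give Eq.~(\ref{bound}).

For $j=1$, Eq.~(\ref{top}) is an equality, and Eq.~(\ref{bound}) is saturated as $r\to\infty$ by a mediator that decays only to transverse $X$. As a check, Eq.~(\ref{LB}) with $j=1$ has $R_\Psi=2\lambda^2m^2$. This gives $\sigma v=2\lambda^4/[9\pi m^2(1+r^2)^2]$, which at $r=1$ is the result for Kaluza-Klein DM~\cite{Cheng}.

\section{Internal Bremsstrahlung}

We now compute $XX\to f(k_1)\bar f(k_2)\gamma(k)$ at threshold from Eqs.~(\ref{LF}) and (\ref{LB}), setting $m=1$ in intermediate steps. Let $x$, $y$ and $z$ be the energies of the photon, fermion and antifermion, so that $x+y+z=2$. We write $\xb=1-x$, $\yb=1-y$, $\zb=1-z$ and $\Delta=r^2-1$. With $\bm a=\bm k_1$ and $\bm b=-\bm k_2$, the mediator momenta and propagator denominators are
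\begin{equation}
q_1=(y-1,\bm a)\,,\quad q_2=(1-z,\bm b)\,,\qquad D_1=-\Delta-2y\,,\quad D_2=-\Delta-2z\,.
\end{equation}

Define $W(q)=q^0+\bm\sigma\cdot\bm q$ and $\Wb(q)=q^0-\bm\sigma\cdot\bm q$. The spinors obey $\xi_1^\dagger W(k_1)=0$, $W(k_2)\xi_2=0$ and $|\xi_1^\dagger\xi_2|^2=4\yb\zb$. Choose a spinor basis $(V,U)$ with $V\propto\xi_2$ and $\xi_1^\dagger U=0$. The Weyl equations make $\bm\sigma\cdot\bm a$ and $\bm\sigma\cdot\bm b$ triangular. Using $\bm a\cdot\bm b=2\xb-yz$ and the freedom to rescale $U$, we have
\begin{equation}
\bm\sigma\cdot\bm a=\begin{pmatrix}-y&0\\2\xb&y\end{pmatrix},\qquad
\bm\sigma\cdot\bm b=\begin{pmatrix}z&2\\0&-z\end{pmatrix},\qquad
\bm\sigma\cdot\bm\eta\equiv\begin{pmatrix}-1&0\\2&1\end{pmatrix}.\label{matrices}
\end{equation}

The last matrix defines a vector with $\bm\eta^2=1$, $\bm\eta\cdot\bm a=y$ and $\bm\eta\cdot\bm b=2-z$. So $\epsilon=\epsilon^0(1,\bm\eta)$ satisfies $\epsilon^2=\epsilon\cdot k=\epsilon\cdot k_1=0$, and is a photon helicity vector with reference momentum $k_1$~\cite{XZC}. It is related to the transverse vector by $\epsilon=\epsilon_T-k\,(\epsilon_T\cdot k_1)/(k\cdot k_1)$, which gives $|\epsilon^0|^2=\xb\yb/2\zb$. Every diagram is proportional to
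\begin{equation}
\kappa=\sqrt{4\pi\alpha}\,Q\lambda^2\epsilon^0\,\xi_1^\dagger\xi_2\,,\qquad |\kappa|^2=8\pi\alpha Q^2\lambda^4\,\xb\yb^2\,.
\end{equation}
By $CP$ invariance, the rate for the other photon helicity follows from $y\leftrightarrow z$.

We represent a spin-$j$ state as a homogeneous polynomial of degree $2j$ in $U$ and $V$, as is customary for massive spinors~\cite{AHH}. Projecting a tensor product onto its highest spin then amounts to multiplying polynomials. The spinor $\xi_2$ corresponds to $V$ and, on raising its index, $\xi_1^\dagger$ corresponds to $U$. A vector with matrix $T$ corresponds to $T_{11}UV+\frac12(T_{21}U^2-T_{12}V^2)$, so that
\begin{equation}
a=U(\xb U-yV)\,,\qquad b=V(zU-V)\,,\qquad \eta=U(U-V)\,.
\end{equation}
Only spatial derivatives couple to $X$ at rest. The vertices next to $f$ and $\bar f$, without and with a photon from the covariant derivatives, therefore contain
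\begin{equation}
\Phi_1=Ua^n\,,\quad \Phi_2=Vb^n\,,\qquad \Phi_1'=U\eta h\,,\quad \Phi_2'=V\eta h\,,\qquad h=\sum_{i=0}^{n-1}a^ib^{n-1-i}\,.\label{Phi}
\end{equation}

Emission from the external legs does not contribute in this gauge. For the fermion this is immediate, since $\xi_1^\dagger W(\epsilon)=0$. Emission from the antifermion replaces $\xi_2$ by a multiple of $\Wb(k_2+k)W(\epsilon)\xi_2\propto U$, and both vertices then see the three-momentum $\bm a$. For half-integer $j$, both vertices are proportional to $\Phi_1$, and the diagram cancels against its crossed partner. For integer $j$ and $J=0$, rotational invariance makes the rest of the diagram a combination of $1$ and $\bm\sigma\cdot\bm a$, which vanishes between $\xi_1^\dagger$ and $U$.

\subsection{Amplitudes for all spins}

For half-integer $j$, emission from the scalar replaces its propagator by $-\epsilon\cdot(q_1+q_2)/D_1D_2=2\epsilon^0/D_1D_2$. Adding emission from the vertices, we obtain the amplitude for an arbitrary initial spin state, up to a phase:
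\begin{equation}
\M=2^n\kappa\,\A\,,\qquad
\A=\frac{2\,\Phi_1\wedge\Phi_2}{D_1D_2}+\frac{\Phi_1\wedge\Phi_2'}{D_1}+\frac{\Phi_1'\wedge\Phi_2}{D_2}\,.\label{AF}
\end{equation}
Here $\Phi\wedge\Phi'=\Phi\otimes\Phi'-\Phi'\otimes\Phi$, and the two factors are to be contracted with the two DM spin states.

To square this we need the inner product. Each of $a$ and $b$ is the product of the two orthogonal eigenvectors of a Hermitian matrix. Rescaling $U$ and $V$ together so that their Gram determinant is 1, we find from these two orthogonality relations that
\begin{equation}
\big(\langle U,U\rangle,\ \langle U,V\rangle,\ \langle V,V\rangle\big)=\frac{(y,\ \xb,\ \xb z)}{\sqrt{\xb\yb\zb}}\,.\label{Gram}
\end{equation}
This extends to polynomials by $\langle\xi^{2j},\xi'^{2j}\rangle=\langle\xi,\xi'\rangle^{2j}$. The polynomial of a real unit vector then has squared norm $1/2$, which accounts for the factor $2^n$ in Eq.~(\ref{AF}). The unpolarized cross section is
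\begin{equation}
\frac{d^2(\sigma v)}{dx\,dy}=\frac{\sum_{spins}|\M|^2}{128\pi^3(2j+1)^2}
=\frac{4^n\alpha Q^2\lambda^4}{16\pi^2(2j+1)^2m^2}\;\xb\yb^2\,\|\A\|^2+(y\leftrightarrow z)\,.\label{sigF}
\end{equation}
For $n=0$, $\|\A\|^2=8/D_1^2D_2^2$, and we recover the spin-1/2 result of Ref.~\cite{Barger12}, including its normalization.

The distribution in Eq.~(\ref{sigF}) is bounded, with no soft or collinear singularity. Indeed, in transverse gauge only emission from the legs could be singular. Emission from the antifermion produces the spinor $\xi'=\Wb(k_2+k)W(\epsilon_T)\xi_2/4\yb$. Only its part orthogonal to $U$ survives antisymmetrization, and this part enters through $\xi_1^\dagger\xi'=\frac12\xi_1^\dagger W(\epsilon_T)\xi_2$, which is bounded. The fermion leg is treated in the same way.

For integer $j$, Section 2 leads us to consider the $J=0$ state, as in Ref.~\cite{BKMNT}. The mediator propagators are $\Wb_i/D_i$, with $\Wb_i=\Wb(q_i)$. Emission from the mediator gives
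\begin{equation}
-\frac{\Wb_1W(\epsilon)\Wb_2+r^2\,\Wb(\epsilon)}{D_1D_2}=-\frac{2\epsilon^0\,Y}{D_1D_2}\,,\qquad
Y=\begin{pmatrix}r^2&0\\2z-1-r^2&1\end{pmatrix}.
\end{equation}
The $J=0$ state contracts the two vertices with the invariant pairing $(U^{2j-i}V^i,U^lV^{2j-l})=\delta_{il}(-1)^i/\binom{2j}{i}$. Since $\bm a\cdot\bm b=-2(a,b)$ for vectors, the sum over normalized polarizations is $(-2)^j$ times this pairing. A matrix $T$ on the mediator line supplies one more spinor to each vertex, and contributes
\begin{equation}
[\Phi|T|\Phi']=(-2)^j\big\{T_{11}(\Phi V,\Phi'U)-T_{12}(\Phi V,\Phi'V)+T_{21}(\Phi U,\Phi'U)-T_{22}(\Phi U,\Phi'V)\big\}\,.
\end{equation}
Including the crossed diagrams, the amplitude is $4\kappa N_j/(\sqrt{2j+1}\,D_1D_2)$ up to a sign, with
\begin{equation}
N_j(y,z)=[\Phi_1|Y|\Phi_2]-\tfrac12D_2\,[\Phi_1|\Wb_1|\Phi_2']-\tfrac12D_1\,[\Phi_1'|\Wb_2|\Phi_2]\,.\label{Nj}
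\end{equation}
Thus
\begin{equation}
\sum_{spins}|\M_{J=0}|^2=\frac{128\pi\alpha Q^2\lambda^4}{(2j+1)m^2}\;
\frac{\xb\,\big[\yb^2N_j(y,z)^2+\zb^2N_j(z,y)^2\big]}{D_1^2D_2^2}\,.\label{MB}
\end{equation}
For $j=1$, $N_1=Y_{11}+2Y_{22}=r^2+2$, which reproduces the squared amplitude of Ref.~\cite{BKMNT}. For $j=2$,
\begin{equation}
6N_2=\Delta\,(4y^2-4yz+4z^2+7y-11z+9)+8yz(y+z)-66yz+72y+30z-30\,.
\end{equation}

\subsection{Relation to the spin-0, spin-1/2 and spin-1 cases}

The universal spectrum is obtained from Eq.~(\ref{MB}) with a constant $N_j$. We now show that no spin $j\geq3/2$ has this spectrum, even if one compares different values of $r$.

For half-integer spin it is enough to look at the endpoint $x=1$, where the universal spectrum vanishes. As $\xb\to0$, Eq.~(\ref{Gram}) shows that $U$ and $V$ become orthogonal, with $\|U\|^2\simeq\|V\|^{-2}\simeq(y/z\xb)^{1/2}$. Then $a\simeq-yUV$, $b\simeq zUV$ and $\eta\simeq U^2$, with relative corrections of order $\xb^{1/2}$. The first term of $\A$ stays finite. So does the second, because the leading parts of $\Phi_1$ and $\Phi_2'$ are both proportional to $U^{n+1}V^n$. The third grows as $\xb^{-1/2}$:
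\begin{equation}
\A\simeq\frac{z^n\,[z^n-(-y)^n]}{D_2}\;U^{n+2}V^{n-1}\wedge U^nV^{n+1}\,.
\end{equation}
This compensates the factor $\xb$ in Eq.~(\ref{sigF}). As the distribution is bounded, we may take the limit under the integral, and find for all $n\geq1$,
\begin{equation}
\frac{d(\sigma v)}{dx}\bigg|_{x\to1}=\frac{4^{n}\alpha Q^2\lambda^4}{4\pi^2(2j+1)^2\binom{2j}{n-1}\binom{2j}{n}m^2}
\int_0^1dz\,\frac{(1-z)\,z^{2n+1}\,[z^n-(z-1)^n]^2}{(\Delta+2z)^2}>0\,.\label{edge}
\end{equation}
The spectrum therefore ends in a step. At the endpoint the photon recoils against a collinear $\bar ff$ pair of zero total helicity. This configuration is forbidden for $J=0$, so the step comes entirely from the states with $J\geq2$. Equation~(\ref{edge}) also shows that the $r^{-2}$ term of $\A$ is nonzero.

For integer spin, we find the degree of $N_j$ as a polynomial in $y$ and $z$. Assign weight 1 to $y$ and $z$, weight $-1/4$ to $U$, and weight $+1/4$ to $V$. The pairing keeps only terms with equal total powers of $U$ and $V$, and for these the weight equals the degree. The terms of highest weight come from $a\to-yUV$, $b\to zUV$, $\eta\to-UV$, and the 11 entries of $\Wb_{1,2}$. For $n\geq1$ they give
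\begin{equation}
N_j=\frac{2^{j+1}}{\binom{2j}{j}}\;\frac{yz\,[z^n-(-y)^n]^2}{y+z}+\text{terms of degree at most }2n\,.
\end{equation}
So $N_j$ has degree $2n+1$ for every $r$. The same counting shows that the coefficient of $r^2$ in $N_j$ has degree $2n$, and contains the term $2^jz^{2n}/\binom{2j}{j}$. The amplitude thus scales as $r^{-2}$ for all integer $j\geq1$.

Setting $\yb=\tau x$ and $\zb=(1-\tau)x$, the photon spectrum is proportional to
\begin{equation}
x^3(1-x)\,I(x)\,,\qquad I(x)=\int_0^1d\tau\,\frac{\tau^2N_j^2}{D_1^2D_2^2}\,.
\end{equation}
The function $I$ is analytic for all real $x\leq1$, so spectra that agree for physical $x$ also agree as $x\to-\infty$. In this limit $I$ is bounded if $N_j$ is constant. For $n\geq1$, however, $I$ grows at least as fast as $x^{4n-2}$, because $N_j$ is real and $D_1^2D_2^2=O(x^4)$. If $r\to\infty$ is taken first, $r^4I$ is a polynomial of degree $4n$. In neither case is the spectrum universal.

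Even for $j=1$, universality at finite $r$ depends on the coupling. The dipole interaction $\bar\Psi\sigma^{\mu\nu}P_Lf\,\partial_\mu X_\nu$ has the same vertex matrix as Eq.~(\ref{LB}) for $X$ at rest, but involves the opposite chirality of $\Psi$. This replaces $2\epsilon^0Y$ by $W(q_1)\Wb(\epsilon)W(q_2)+r^2W(\epsilon)$. The diagonal entries of $Y$ become $-1$ and $r^2-2+4z$, so that $N_1\propto2r^2-5+8z$, which is not constant.

\subsection{Internal bremsstrahlung as the dominant channel without polarization}

The simplest case with $J=2$ states in which unpolarized DM annihilates mainly by IB is $j=3/2$. To evaluate Eq.~(\ref{sigF}), we split $D_1D_2\A$ into its $J=0$ and $J=2$ parts. With $E_i=U^{3-i}V^i$, the first is the number $N$ defined by $E_0\wedge E_3\mapsto-3$ and $E_1\wedge E_2\mapsto1$, with the other basis elements sent to zero. The second is the quartic $H$ defined by $E_i\wedge E_l\mapsto(l-i)U^{5-i-l}V^{i+l-1}$. Both maps are $SL(2)$ covariant, and evaluating them in an orthonormal basis gives $\|D_1D_2\A\|^2=\frac19N^2+\frac23\|H\|^2$. In terms of $\nu=3+y-z$ and $\omega=1-V/U$, Eq.~(\ref{AF}) yields
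\begin{align}
-N&=\Delta\nu+6\zb+2yz\,,\nonumber\\
-H/U^4&=\Delta\,(-2\zb\,\omega+\nu\,\omega^2-2\omega^3)-6\zb^2+4\zb(1+2\zb)\,\omega+2(yz-3\zb)\,\omega^2\,.
\end{align}

By Eq.~(\ref{Gram}), the quartics $U^4(\omega-\zb/y)^l$ are orthogonal, with squared norms $(y^2/\xb\yb\zb)^{2-l}/\binom4l$. Expanding $H$ about $\omega=\zb/y$, we obtain
\begin{equation}
\frac{d^2(\sigma v)}{dx\,dy}=\frac{\alpha Q^2\lambda^4}{576\pi^2m^2}\;\frac{S(y,z)+S(z,y)}{(\Delta+2y)^2(\Delta+2z)^2}\,,\label{sig32}
\end{equation}
where
\begin{align}
S(y,z)={}&\xb\yb^2(\Delta\nu+6\zb+2yz)^2\nonumber\\
&+\frac1{y^2}\Big\{6\xb\zb^2\big[\Delta(1+\yb)+6y\yb\big]^2+6\yb\zb\,(2\xb-\yb\zb)^2(\Delta+2y)^2\nonumber\\
&\qquad\quad+\xb\yb^2\big[\Delta(\nu y-6\zb)+2y(yz-3\zb)\big]^2+6\xb^2\yb^3\zb\,\Delta^2\Big\}\,.\label{S}
\end{align}
The first line is the $J=0$ contribution. The four terms in braces come from $J=2$, with projections $-2$, $-1$, $0$ and $1$ along the fermion momentum. This provides a check. On the three collinear boundaries $\yb=0$, $\xb=0$ and $\zb=0$, only the projections $-2$, $-1$ and $0$ survive, respectively, as angular momentum conservation requires.

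For a heavy mediator,
\begin{equation}
S/\Delta^2\to2\xb\yb^2\nu^2+6\xb\zb^2+6\yb\zb\,\big[z^2+\xb(\nu-2\yb)\big]\,.
\end{equation}
Integrating over $1-x\leq y\leq1$, and then over $x$, gives
\begin{equation}
\frac{d(\sigma v)}{dx}=\frac{\alpha Q^2\lambda^4\;x^3(360-450x+107x^2-8x^3)}{8640\,\pi^2m^2r^4}\,,\qquad
(\sigma v)_{\bar ff\gamma}=\frac{701\,\alpha Q^2\lambda^4}{362880\,\pi^2m^2r^4}\,.
\end{equation}
This spectrum replaces the universal shape $x^3(1-x)$, and its value at $x=1$ agrees with Eq.~(\ref{edge}).

In the same limit, Eq.~(\ref{pwave}) gives $(\sigma v)_{\bar ff}=\lambda^4v^2/(54\pi m^2r^4)$. The coupling, and with it the cutoff, drops out of the ratio:
\begin{equation}
\frac{(\sigma v)_{\bar ff\gamma}}{(\sigma v)_{\bar ff}}\to\frac{701}{6720}\,\frac{\alpha Q^2}{\pi v^2}\simeq240\,Q^2\left(\frac{10^{-3}}{v}\right)^2.
\end{equation}
The corresponding ratio for spin 1/2 is $\alpha Q^2/(5\pi v^2r^4)$, which vanishes for a heavy mediator. By Eqs.~(\ref{pwave}), (\ref{sigF}) and (\ref{edge}), the ratio has a nonzero limit for every half-integer $j\geq3/2$.

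For spin 3/2 we can also bound the ratio for all $r$. Keep only the second term in braces in Eq.~(\ref{S}), and use $y\leq1$ and $\Delta+2z\leq1+r^2$. The remaining integral is $\int dx\,dy\;6\yb\zb(2\xb-\yb\zb)^2=89/1680$. Since Eq.~(\ref{pwave}) implies $(\sigma v)_{\bar ff}\leq\lambda^4v^2/[54\pi m^2(1+r^2)^2]$, we have
\begin{equation}
\frac{(\sigma v)_{\bar ff\gamma}}{(\sigma v)_{\bar ff}}\geq\frac{89}{8960}\,\frac{\alpha Q^2}{\pi v^2}\simeq23\,Q^2\left(\frac{10^{-3}}{v}\right)^2.
\end{equation}
For light charged leptons at galactic velocities, IB thus exceeds the tree-level two-body rate at every mediator mass.

\section{Conclusions}

We studied chirality suppression and internal bremsstrahlung for self-conjugate DM of arbitrary spin. For integer $j\geq1$, and given the growth bound of Section 2, all mediators contribute to the $J=2j$ two-body amplitude with the same sign. Unpolarized annihilation is then bounded from below by their decay widths. For half-integer $j$ with scalar mediators, the Pauli principle removes the $s$-wave two-body amplitude for all $J$, and IB can dominate without polarization or bound states.

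For the lowest-dimension couplings, Eqs.~(\ref{AF}) and (\ref{Nj}) give the IB amplitudes at any mediator mass. At fixed $\lambda$ they scale as $r^{-2}$ for all $j\geq1$, but the universal spectrum is found only for $j\leq1$. For half-integer $j\geq3/2$, the $J\geq2$ states produce a step at $E_\gamma=m$, which is absent in chirality-suppressed annihilation of DM with lower spin.

These results hold at tree level and for massless fermions. The half-integer selection rule is a property of scalar exchange and is not protected by a symmetry. Loops, or contact operators generated at the cutoff, can induce a $J\geq2$ two-body amplitude, and IB dominates only if these effects are small. Moreover, effective theories of massive higher-spin particles have a limited range of validity~\cite{Bellazzini}, and we have not constructed an ultraviolet completion. It would be interesting to determine the size of these corrections in a composite model of spin-3/2 DM.

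\begin{thebibliography}{99}
\bibitem{Goldberg} H.~Goldberg, Phys. Rev. Lett. {\bf 50}, 1419 (1983).
\bibitem{Barger09} V.~Barger, Y.~Gao, W.-Y.~Keung and D.~Marfatia, Phys. Rev. D {\bf 80}, 063537 (2009), arXiv:0906.3009.
\bibitem{KM} J.~Kumar and D.~Marfatia, arXiv:1305.1611.
\bibitem{Bergstrom} L.~Bergstr\"om, Phys. Lett. B {\bf 225}, 372 (1989).
\bibitem{Flores} R.~Flores, K.~A.~Olive and S.~Rudaz, Phys. Lett. B {\bf 232}, 377 (1989).
\bibitem{Bringmann} T.~Bringmann, L.~Bergstr\"om and J.~Edsj\"o, JHEP {\bf 01}, 049 (2008), arXiv:0710.3169.
\bibitem{Barger12} V.~Barger, W.-Y.~Keung and D.~Marfatia, arXiv:1111.4523.
\bibitem{Giacchino} F.~Giacchino, L.~Lopez-Honorez and M.~H.~G.~Tytgat, arXiv:1405.6921.
\bibitem{BKMNT} G.~Bambhaniya, J.~Kumar, D.~Marfatia, A.~C.~Nayak and G.~Tomar, arXiv:1609.05369.
\bibitem{Abazajian} K.~N.~Abazajian, P.~Agrawal, Z.~Chacko and C.~Kilic, arXiv:1111.2835.
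\bibitem{Criado} J.~C.~Criado, N.~Koivunen, M.~Raidal and H.~Veerm\"ae, arXiv:2010.02224.
\bibitem{Falkowski} A.~Falkowski, G.~Isabella and C.~S.~Machado, SciPost Phys. {\bf 10}, 101 (2021).
\bibitem{Khojali} M.~O.~Khojali, A.~Goyal, M.~Kumar and A.~S.~Cornell, arXiv:1705.05149.
\bibitem{Ibarra} A.~Ibarra and O.~Yonar, arXiv:2610.29598.
\bibitem{Garny} M.~Garny, A.~Ibarra and S.~Vogl, arXiv:1503.01500.
\bibitem{Bertucci} F.~Bertucci {\it et al.}, arXiv:2402.13327.
\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, Phys. Rev. Lett. {\bf 94}, 181602 (2005).
\bibitem{Mahoux} G.~Mahoux and A.~Martin, Phys. Rev. {\bf 174}, 2140 (1968).
\bibitem{deRham} C.~de Rham, S.~Melville, A.~J.~Tolley and S.-Y.~Zhou, arXiv:1706.02712.
\bibitem{Cheng} H.-C.~Cheng, J.~L.~Feng and K.~T.~Matchev, Phys. Rev. Lett. {\bf 89}, 211301 (2002).
\bibitem{XZC} Z.~Xu, D.-H.~Zhang and L.~Chang, Nucl. Phys. B {\bf 291}, 392 (1987).
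\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, arXiv:1709.04891.
\bibitem{Bellazzini} B.~Bellazzini, F.~Riva, J.~Serra and F.~Sgarlata, arXiv:1903.08664.
\end{thebibliography}

\end{document}
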